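\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Seq}{Seq}
\newcommand{\ZDH}{Z_{\mathrm{DH}}}
\newcommand{\ZLP}{Z_{\mathrm{3LP}}}
\newcommand{\Ztree}{Z_{\mathrm{tree}}}
\newcommand{\cls}[1]{\mathcal{#1}}

\title{Counting Distance-Hereditary Graphs by Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chauve, Fusy and Lumbroso (ANALCO, 2017) counted distance-hereditary graphs
exactly, and showed that there are asymptotically
$c\cdot(7.24975\ldots)^n\,n^{-5/2}$ connected unlabeled ones on $n$ vertices.
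Their proof encodes each graph by its split-decomposition tree, and removes the
root with the dissymmetry theorem.

We give a proof that needs no decomposition tree. A single inclusion--exclusion
over twins and pendant vertices counts the unrooted graphs directly, in the
labeled and unlabeled cases at once. The asymptotics follow from a first-order
expansion, with a formula for $c$. We also recover the enumeration of 3-leaf
power graphs.
\end{abstract}

\section*{Introduction}

A connected graph is \emph{distance-hereditary} if each of its induced paths is
a shortest path~\cite{Howorka}. These graphs have two classical descriptions.
The global one says that the split-decomposition breaks them entirely into
cliques and stars~\cite{HM,GP}. The local one, due to Bandelt and
Mulder~\cite{BM}, says that they are grown from one vertex by adding twins and
pendant vertices. The local description is more elementary, but a graph can be
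grown in many ways. Nakano, Uehara and Uno~\cite{NUU} used it to obtain an upper
bound of about $2^{3.59n}$ on the number of unlabeled graphs with $n$ vertices.

The exact count was found by Chauve, Fusy and Lumbroso~\cite{CFL} from the
global description. Starting from Cunningham's uniqueness
theorem~\cite{Cunningham}, they write a grammar for rooted split-decomposition
trees, and then combine five rerooted classes through the dissymmetry theorem.
For the asymptotics they expand to third order at the singularity, check that
the first-order term cancels, and show separately that the third does not.
Iriza~\cite{Iriza} replaced the dissymmetry theorem by cycle-pointing. The later
work of Bahrani and Lumbroso~\cite{BL} and of Bassino et al.~\cite{BBFGP} also
rests on these trees.

\subsection*{This paper.}

We return to the local description and let signs cancel the overcounting. Twins
and pendant vertices partition a graph into classes. We apply M\"obius inversion
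below this partition, which keeps only the graphs whose classes are all
singletons. Among distance-hereditary graphs, that leaves the one-vertex graph.
The same signed sum is a substitution into the unknown generating function, so
we obtain an equation for that function. This is the whole combinatorial
argument (Section~\ref{sec:dh}). It involves no canonical decomposition, no
grammar and no unrooting.

The closest method is that of Gessel and Li~\cite{GL}, who count graphs without
twins, and graphs without pendant vertices, by inverting substitutions of
species. In particular they show that the series of cographs has inverse
$2\Omega-p_1$, in the notation below, and our series $\Phi$ is the analogue for
distance-hereditary graphs. F\"urnsinn, Gangl and Rubey~\cite{FGR} extend their
method to true twins and pendant vertices together. Our partition is also known:
it appears in Nguyen and Oum~\cite{NO}, and is called the \emph{foliage
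partition} in~\cite{BH,Zhang}. M\"obius inversion on the partitions fixed by a
permutation goes back to Hanlon~\cite{Hanlon}. Our contribution is to sieve all
three kinds of pairs at once over the foliage partition, and to observe that
this solves the problem of~\cite{CFL}.

Apart from standard properties of cycle index series, the enumeration of
distance-hereditary graphs is proved from the definition; Appendix~\ref{app:bm}
reproves what we need from~\cite{BM}. The asymptotics use two textbook theorems,
stated in Section~\ref{sec:asympt}. Appendix~\ref{app:grammar}, on which nothing
else depends, deduces the grammars of~\cite{CFL}.

\subsection*{Main results.}

Let $\ZDH$ be the cycle index series of connected distance-hereditary graphs,
let $\circ$ denote plethystic substitution (see Section~\ref{sec:cycle}), and
let $\mu$ be the arithmetic M\"obius function.

\begin{theorem}\label{thm:main}
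We have $\ZDH\circ\Phi=\Omega-p_1^2$, where
\[
\Omega=\sum_{k\ge1}\frac{\mu(k)}{k}\log(1+p_k),\qquad
\Phi=2\Omega+\frac{p_1}{1+p_1}-2p_1 .
\]
\end{theorem}

\begin{corollary}[Exact enumeration]\label{cor:exact}
Let $A(z)$ and $L(z)$ be the unique power series without constant term such that
\begin{equation}\label{eq:system}
1+A=e^{L+R},\qquad 2L=z+2A-\frac{A}{1+A},\qquad
\text{where } R(z)=\sum_{k\ge2}\frac{L(z^k)}{k}.
\end{equation}
The generating function of connected unlabeled distance-hereditary graphs is
\[
D(z)=L(z)-A(z)^2=z+z^2+2z^3+6z^4+18z^5+73z^6+308z^7+1484z^8+\cdots,
\]
and that of such graphs rooted at a vertex is $z(1+A(z))$. With $R$ replaced by
$0$, the same formulas give the exponential generating functions of the labeled
graphs.
\end{corollary}

\begin{corollary}[Asymptotics]\label{cor:asympt}
The number $d_n$ of connected unlabeled distance-hereditary graphs on $n$
vertices is less than $2^{3n}$ for every $n$, and
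$d_n\sim c\,\rho^{-n}n^{-5/2}$, where $\rho>0$ and $c$ are given by
\[
\rho+2R(\rho)=3-2\sqrt3+\log\Big(1+\frac{\sqrt3}{2}\Big),\qquad
c=\frac{1+\sqrt3}{4\cdot3^{1/4}\sqrt\pi}\,\big(\rho+2\rho R'(\rho)\big)^{3/2}.
\]
Numerically, $1/\rho=7.2497512\ldots$ and $c\approx0.02337516$.
\end{corollary}

The corresponding results for 3-leaf power graphs are Theorem~\ref{thm:3lp} and
Corollary~\ref{cor:3lp}.

\section{Definitions and Preliminaries}

Graphs are finite and simple, and all the graphs that we count are connected. We
abbreviate distance-hereditary to DH. By definition, a connected induced
subgraph of a DH graph has the same distances as the whole graph.

\subsection{Twins and pendant vertices.}

A vertex is \emph{pendant} if it has degree one. Two vertices are \emph{twins}
if they have the same neighbours apart from each other. They are \emph{true}
twins if they are adjacent, and \emph{false} twins otherwise. The following is
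all that we use about DH graphs; a proof is in Appendix~\ref{app:bm}.

\begin{lemma}[Bandelt and Mulder~\cite{BM}]\label{lem:bm}
Let $G$ be a DH graph with at least two vertices.
\begin{enumerate}
\item[(a)] Its connected induced subgraphs are DH, and so is any graph obtained
from it by adding a pendant vertex or a twin of a vertex.
\item[(b)] It has a pendant vertex or a pair of twins.
\end{enumerate}
\end{lemma}

\subsection{Cycle index series.}\label{sec:cycle}

We recall the standard notation of~\cite{BLL}. A \emph{weight} is a
rational-valued function $f$ on the permutations of nonempty finite sets that
depends only on the cycle type. Its \emph{cycle index series} is
\[
Z_f=\sum_{n\ge1}\frac1{n!}\sum_{\sigma\in\mathfrak S_n}f(\sigma)\,p_\sigma ,
\]
where the monomial $p_\sigma$ has a factor $p_k$ for each $k$-cycle of $\sigma$.
Every power series in $p_1,p_2,\ldots$ without constant term comes from exactly
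one weight. Multiplying $f(\sigma)$ by the number $\fix\sigma$ of fixed points
turns $Z_f$ into $p_1\partial Z_f$, where $\partial=\partial/\partial p_1$.

The weight of a class of graphs counts its members that are invariant under
$\sigma$. Setting $p_k=z^k$ in its series gives the generating function of the
unlabeled graphs, by Burnside's lemma. Setting $p_1=z$ and $p_2=p_3=\cdots=0$
gives the exponential generating function of the labeled graphs.

For a series $Q$ without constant term, $Q^{[k]}$ is obtained by replacing each
$p_i$ by $p_{ik}$, and $P\circ Q$ is obtained from $P$ by replacing each $p_k$
by $Q^{[k]}$. This operation is associative, with identity $p_1$. If
$Q=p_1+\cdots$, with $p_k$ of degree $k$, then the equation $Q\circ Q^{-1}=p_1$
defines a series $Q^{-1}$ degree by degree.

Let $\pi$ be a set partition invariant under $\sigma$, and let $\sigma/\pi$ be
the induced permutation of its blocks. In each cycle of $\sigma/\pi$, say of
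length $k$, choose one block, and call the restriction of $\sigma^k$ to that
block a \emph{return map}. Its cycle type does not depend on the choice. We
write $g(\sigma,\pi)$ for the product of a weight $g$ over these return maps.
The next lemma is P\'olya's substitution rule, with signs allowed.

\begin{lemma}\label{lem:polya}
The series $Z_f\circ Z_g$ has weight
$\sigma\mapsto\sum_\pi f(\sigma/\pi)\,g(\sigma,\pi)$, where $\pi$ ranges over
the $\sigma$-invariant partitions.
\end{lemma}

\begin{proof}
We compute the series of this weight. Number the $m$ blocks of $\pi$ in all ways
and divide by $m!$, so that $\sigma/\pi$ becomes some $\tau\in\mathfrak S_m$.
Given their sizes $n_i$, the blocks can be chosen in $n!/\prod n_i!$ ways. Along
a $k$-cycle of $\tau$ with blocks of size $j$, the permutation $\sigma$ is
specified by $k-1$ arbitrary bijections between consecutive blocks and by the
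return map $\alpha$. Each $i$-cycle of $\alpha$ gives an $ik$-cycle of $\sigma$.
This cycle of $\tau$ therefore contributes the factor
\[
\sum_{j\ge1}\frac{j!^{\,k-1}}{j!^{\,k}}\sum_{\alpha\in\mathfrak S_j}
g(\alpha)\,p_\alpha^{[k]}=Z_g^{[k]}.
\]
Summing over $\tau$ with coefficient $f(\tau)/m!$ gives $Z_f\circ Z_g$.
\end{proof}

The constant weight $1$ has series $E=\exp(\sum_k p_k/k)-1$. Since
$\sum_j\Omega^{[j]}/j=\log(1+p_1)$, we have $E\circ\Omega=p_1$. Let $\omega$ be
the weight of $\Omega$, and write $\pi\le\Pi$ when the partition $\pi$ refines
$\Pi$. Our inclusion--exclusion principle is the following (compare~\cite{Hanlon}).

\begin{lemma}\label{lem:sieve}
Let $\Pi$ be a $\sigma$-invariant partition. The sum of $\omega(\sigma,\pi)$
over the $\sigma$-invariant partitions $\pi\le\Pi$ is $1$ if all blocks of $\Pi$
are singletons, and $0$ otherwise.
\end{lemma}

\begin{proof}
If $\Pi$ has one block, this is $E\circ\Omega=p_1$ read through
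Lemma~\ref{lem:polya}. In general, choosing $\pi$ amounts to choosing an
$\alpha$-invariant partition $\pi_\alpha$ for each return map $\alpha$ of
$(\sigma,\Pi)$. The return maps of $(\sigma,\pi)$ are those of the pairs
$(\alpha,\pi_\alpha)$, so the sum is a product of one-block sums.
\end{proof}

\section{3-Leaf Power Graphs}

We start with this smaller class, where ordinary inclusion--exclusion is enough.
Section~\ref{sec:dh} does not depend on this one.

A \emph{3-leaf power graph} has as vertices the leaves of a tree, two of them
being adjacent when their distance in the tree is at most $3$. This happens when
their neighbours in the tree are equal or adjacent. So the connected 3-leaf
power graphs are the graphs obtained from trees by substituting a nonempty
clique for each vertex~\cite{BrLe}.

\begin{theorem}\label{thm:3lp}
Let $T$ be the solution of $T=E\cdot\exp(\sum_{k\ge1}T^{[k]}/k)$. The cycle
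index series of connected 3-leaf power graphs is
\[
\ZLP=T-\tfrac12T^2+\tfrac12T^{[2]}-\tfrac12\big(E^2+E^{[2]}\big).
\]
\end{theorem}

\begin{proof}
We first derive Otter's formula for trees~\cite{Otter}, in the form given
in~\cite[\S3]{GL}. Fix a permutation $\sigma$ of an $n$-set $V$, and write
$\cyc$ for the number of cycles. Sum $(-1)^{\cyc(\sigma|_S)}$ over the
$\sigma$-invariant pairs $(G,S)$, where $G$ is a tree on $V$ and $S\ne V$ is a
set of pendant vertices of $G$. For $n\ge3$ the sum over $S$ vanishes for each
$G$. The total is $1$ for $n=1$; for $n=2$ it is $-1$ at the identity and $1$ at
the transposition.

Now group each vertex outside $S$ with its neighbours in $S$. The pair $(G,S)$
becomes a partition of $V$, a tree on its blocks, and a distinguished vertex in
each block. We apply Lemma~\ref{lem:polya} with
$g(\alpha)=(-1)^{\cyc\alpha-1}\fix\alpha$, whose series is
$\Psi=p_1\exp(-\sum_kp_k/k)$, and get
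\[
\Ztree\circ\Psi=p_1-\tfrac12p_1^2+\tfrac12p_2 .
\]
The definition of $T$ says that $\Psi\circ T=E$. Hence
$\Ztree\circ E=T-\frac12T^2+\frac12T^{[2]}$.

The substituted cliques are the classes of true twins of the resulting graph,
unless the tree is $K_2$. In that case the graph is complete, and already arises
from the one-vertex tree. Thus
$\ZLP=(\Ztree-\frac12(p_1^2+p_2))\circ E$.
\end{proof}

\section{Distance-Hereditary Graphs}\label{sec:dh}

\subsection{The foliage partition.}

Call two vertices \emph{related} if they are equal, if they are twins, or if one
is pendant and the other is its neighbour.

\begin{lemma}[\cite{NO,BH}]\label{lem:foliage}
In a connected graph $G$, being related is an equivalence relation. Each class
is a set of true twins, a set of false twins, or a vertex together with its
pendant neighbours.
\end{lemma}

\begin{proof}
We may assume that $G$ has at least three vertices. Let $v$ be pendant, with
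neighbour $u$. Then $u$ is not pendant, so it is not a twin of $v$. It has no
other twin, since that twin would be adjacent to $v$. The twins of $v$ are the
other pendant neighbours of $u$. So $u$ and its pendant neighbours form a class.

The remaining vertices are related only as twins. True twins have equal closed
neighbourhoods and false twins have equal open neighbourhoods, so each kind
gives an equivalence relation. No vertex $x$ has both a true twin $y$ and a
false twin $w$: otherwise $w$ is adjacent to $y$, as $x$ is, and hence $w$ is
adjacent to $x$, as $y$ is.
\end{proof}

We denote the partition into classes by $\Pi(G)$. It has a single block exactly
when $G$ is a clique or a star.

\begin{definition}
A \emph{pattern} on a set $B$ is a graph on $B$ with distinguished vertices,
called \emph{ports}, of one of the following kinds:
\begin{itemize}
\item the clique, with all vertices as ports;
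\item the edgeless graph, with all vertices as ports;
\item a star with a chosen center, which is its only port.
\end{itemize}
There is one pattern if $|B|=1$, and there are $|B|+2$ otherwise.
\end{definition}

\begin{lemma}\label{lem:inflate}
Let $\pi$ be a partition of $V$ with at least two blocks. The DH graphs $G$ on
$V$ with $\pi\le\Pi(G)$ are in bijection with the choices of a DH graph $H$ on
the set of blocks and of a pattern on each block. The bijection commutes with
relabeling.
\end{lemma}

\begin{proof}
Given $H$ and the patterns, join all ports of $B$ to all ports of $B'$ for each
edge $BB'$ of $H$. The resulting graph $G$ comes from $H$ by adding twins and
pendant vertices, so it is DH, and the vertices within a block are related. We
recover $H$ by contracting the blocks. As $H$ has no isolated vertex, we recover
the ports as the vertices with a neighbour outside their block.

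Conversely, let $G$ be DH with $\pi\le\Pi(G)$. By Lemma~\ref{lem:foliage}, each
block is a set of true twins, a set of false twins, or a vertex with some of its
pendant neighbours. So it carries a pattern whose ports all have the same
neighbours outside the block, while its other vertices have none. Thus $G$
arises as above from the contracted graph $H$. This graph is connected, and is
isomorphic to the subgraph of $G$ induced by one port from each block. Hence it
is DH.
\end{proof}

\subsection{Applying the sieve.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a permutation $\sigma$ of an $n$-set $V$. We sum $\omega(\sigma,\pi)$, in
two ways, over all $\sigma$-invariant pairs $(G,\pi)$ in which $G$ is a DH graph
on $V$ and $\pi\le\Pi(G)$.

First fix $G$. By Lemma~\ref{lem:bm}(b), the blocks of $\Pi(G)$ are all
singletons only when $n=1$. So by Lemma~\ref{lem:sieve} the total is
$\mathbf 1_{n=1}$.

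Next fix $\pi$. Let $\delta$ be the weight of DH graphs, and let $b$ be the
weight that counts invariant patterns. An invariant choice of patterns on the
blocks is determined by one invariant pattern for each return map. So if $\pi$
has at least two blocks, Lemma~\ref{lem:inflate} gives
$\delta(\sigma/\pi)\,b(\sigma,\pi)$ graphs $G$. If $\pi$ has one block, this
expression equals $b(\sigma)$, whereas the true count is the number $q(\sigma)$
of invariant cliques and stars on $V$:
\[
\begin{array}{c|ccc}
 & n=1 & n=2 & n\ge3\\\hline
b(\sigma) & 1 & 2+\fix\sigma & 2+\fix\sigma\\
q(\sigma) & 1 & 1 & 1+\fix\sigma
\end{array}
\]
Comparing the two counts, we find
\[
\sum_\pi\delta(\sigma/\pi)\,(b\omega)(\sigma,\pi)
=\mathbf 1_{n=1}+\big(b(\sigma)-q(\sigma)\big)\,\omega(\sigma).
\]
By Lemma~\ref{lem:polya}, the left side is the weight of $\ZDH\circ Z_{b\omega}$,
and the table gives
\[
Z_{b\omega}=2\Omega+p_1\partial\Omega-2p_1=\Phi .
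\]
The right side equals $\omega(\sigma)$, except at the identity on two points.
There $\omega(\sigma)=-1$, and the right side is $\omega(\sigma)-2$. So it is
the weight of $\Omega-p_1^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Put $A=\Phi^{-1}$ and $L=\Omega\circ A$. Substituting $A$ into
$E\circ\Omega=p_1$, into the definition of $\Phi$, and into
Theorem~\ref{thm:main}, we get
\begin{equation}\label{eq:cycle}
A=E\circ L,\qquad p_1=2L+\frac{A}{1+A}-2A,\qquad \ZDH=L-A^2 .
\end{equation}
The two specializations of Section~\ref{sec:cycle} give~\eqref{eq:system} and
the formula for $D$. Writing $a_n$ and $\ell_n$ for the coefficients of $A(z)$
and $L(z)$, the system~\eqref{eq:system} expresses $a_n-\ell_n$ and
$2\ell_n-a_n$ through earlier coefficients. Its solution is therefore unique.

Graphs rooted at a vertex have series $p_1\partial\ZDH$. Since $\Phi^{[k]}$ does
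not involve $p_1$ for $k\ge2$, differentiating Theorem~\ref{thm:main} gives
\[
\big((\partial\ZDH)\circ\Phi\big)\cdot\partial\Phi
=\frac1{1+p_1}-2p_1=(1+p_1)\,\partial\Phi .
\]
Cancel $\partial\Phi$ and substitute $A$ to obtain $\partial\ZDH=1+A$.
\end{proof}

\section{Asymptotics}\label{sec:asympt}

We now set $p_k=z^k$. For both classes we analyse the \emph{derivative} of the
generating function. It has a plain square-root singularity, so there is no
cancellation to check. We use the following two results.

\begin{theorem*}[Flajolet and Sedgewick {\cite[Theorems VII.3 and VI.4]{FS}}]
Let $F(z,y)$ have nonnegative coefficients, converge for $|z|<\rho_0$ and all
$y$, be nonlinear in $y$, and satisfy $F(0,0)=F_y(0,0)=0$. Suppose that
$F(\rho,s)=s$ and $F_y(\rho,s)=1$ for some $0<\rho<\rho_0$ and $s>0$, and that
the solution $y(z)=\sum_{n\ge1}y_nz^n$ of $y=F(z,y)$ has all $y_n>0$. Then
$y(z)$ is analytic in a $\Delta$-domain at $\rho$, where
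\[
y(z)=s-\sqrt{2\rho F_z(\rho,s)/F_{yy}(\rho,s)}\,\sqrt{1-z/\rho}+O(1-z/\rho).
\]
If $f$ is analytic in such a domain, and
$f(z)=a-\beta\sqrt{1-z/\rho}+O(1-z/\rho)$ with $\beta\ne0$, then
$[z^n]f\sim\beta\rho^{-n}n^{-3/2}/(2\sqrt\pi)$.
\end{theorem*}

Write $P_{\le N}$ for the truncation of a series $P(z)$ to degree $N$. If
$P=z+\cdots$ has nonnegative coefficients and $P(x)\le1$ for some $0<x<1$, then
$P(x^k)\le x^k+x^{2k-2}$, so
\begin{equation}\label{eq:tail}
\sum_{k\ge2}\frac{P(x^k)}k\le\frac12\Big(\frac{x^2}{1-x}+\frac{x^2}{1-x^2}\Big).
\end{equation}
Moreover $\sum_{k\ge2}P(z^k)/k$ converges for $|z|<\sqrt x$.

\subsection{3-leaf power graphs.}

Here $E(z)=z/(1-z)$, and the equation for $T$ reads
\[
T=\eta(z)\,e^T,\qquad \eta(z)=\frac z{1-z}\exp\sum_{k\ge2}\frac{T(z^k)}k .
\]
All coefficients of $T$ from degree one on are positive. Let $U(z)$ be the
generating function of connected unlabeled 3-leaf power graphs, given by
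Theorem~\ref{thm:3lp}.

\begin{corollary}\label{cor:3lp}
We have $[z^n]U\sim\kappa^{3/2}\rho^{-n}n^{-5/2}/\sqrt{2\pi}$, where
$\eta(\rho)=1/e$ and $\kappa=\rho\eta'(\rho)/\eta(\rho)$.
\end{corollary}

\begin{proof}
If $T_{\le N}(\frac14)\le1$, then~\eqref{eq:tail} gives
$\eta_{\le N+1}(\frac14)\le\frac13e^{3/40}<1/e$, and so
$T_{\le N+1}(\frac14)\le1$. By induction $T(\frac14)\le1$, and $\eta$ converges
for $|z|<\frac12$. As $\eta(x)\ge x$, the equation $\eta(\rho)=1/e$ has a
solution $\rho\le1/e<\frac12$. The theorem above, with $s=1$, gives
\[
T=1-\sqrt{2\kappa}\sqrt{1-z/\rho}+O(1-z/\rho).
\]
Up to a function analytic for $|z|<\frac12$, the series $zU'$ equals
$z(1-T)T'=Tz\eta'/\eta$. So the last part of the theorem applies to $zU'$, with
$\beta=\kappa\sqrt{2\kappa}$.
\end{proof}

\subsection{Distance-hereditary graphs.}

\begin{proof}[Proof of Corollary~\ref{cor:asympt}]
Put $Y=L+R=\log(1+A)$ and $\xi=z+2R$. The second equation
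of~\eqref{eq:system} becomes
\begin{equation}\label{eq:Y}
Y=\xi(z)+h(Y),\qquad
h(y)=2e^y+e^{-y}-3-y=\sum_{k\ge2}\big(2+(-1)^k\big)\frac{y^k}{k!}.
\end{equation}
From $L=D+A^2$ and $A=e^{L+R}-1$, induction on the degree shows that all these
series have nonnegative coefficients, and that $1\le d_n\le\ell_n\le[z^n]Y$.

The equation $h'(s)=1$ is quadratic in $e^s$, and gives
\[
e^s=\frac{1+\sqrt3}2,\qquad h''(s)=2\sqrt3,\qquad
r:=s-h(s)=3-2\sqrt3+2s=0.159709\ldots
\]
We claim that $Y(\frac18)\le s=0.3119\ldots$. This holds for $Y_{\le1}=z$. If it
holds for $Y_{\le N}$, then~\eqref{eq:tail}, applied to $L_{\le N}$, gives
\[
\xi_{\le N+1}(\tfrac18)\le\tfrac18+\tfrac1{56}+\tfrac1{63}=\tfrac{10}{63}<r .
\]
So $Y_{\le N+1}(\frac18)\le r+h(s)=s$ by~\eqref{eq:Y}, which proves the claim.
In particular $d_n<8^n$, and $\xi$ converges for $|z|<8^{-1/2}$. As
$\xi(x)\ge x$, the equation $\xi(\rho)=r$ has a solution $\rho\le r<8^{-1/2}$.
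With $\kappa=\rho\xi'(\rho)$, the theorem above gives
\[
Y=s-3^{-1/4}\sqrt\kappa\,\sqrt{1-z/\rho}+O(1-z/\rho).
\]
Finally we differentiate $D=Y-R-(e^Y-1)^2$. Since~\eqref{eq:Y} gives
$\xi'=(2+e^{-Y}-2e^Y)Y'$, we obtain
\[
D'=(1+2e^Y-2e^{2Y})\,Y'-R'=e^Y\xi'-R' .
\]
So the last part of the theorem applies to $zD'$, with
$\beta=e^s\,3^{-1/4}\kappa^{3/2}$. Dividing the estimate for $nd_n$ by $n$ gives
the result. The constants are evaluated in Section~\ref{sec:numbers}.
\end{proof}

With $R=0$ the same argument has $\rho=\kappa=r$, and gives the asymptotics of
the labeled graphs.

\section{Numerical Enumeration}\label{sec:numbers}

Solving~\eqref{eq:system} term by term gives the following values. The last row
agrees with~\cite{CFL}.
\[
\begin{array}{c|rrrrrrrrrrr}
n&1&2&3&4&5&6&7&8&9&10&11\\\hline
a_n&1&3&11&51&253&1373&7759&45557&274349&1687125&10545123\\
\ell_n&1&2&8&37&186&1006&5694&33407&201172&1236803&7729430\\
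d_n&1&1&2&6&18&73&308&1484&7492&40010&220676
\end{array}
\]
We have $\xi(x)=x+2\sum_n\ell_n(-\log(1-x^n)-x^n)$ and
$\sum_n\ell_n8^{-n}\le s<\frac13$. Hence, for $0\le x\le\frac17$, dropping the
terms with $n>N$ changes $\xi(x)$ by less than $6^{-N-1}$, and $x\xi'(x)$ by
less than $(N+1)6^{-N-1}$. Taking $N=11$ gives $\rho\approx0.13793577$ and
$\kappa\approx0.1854047$, and so the values in Corollary~\ref{cor:asympt}.

For 3-leaf power graphs, the coefficients of $U$ begin
$1,1,2,5,12,32,82,227,629,1840$. Corollary~\ref{cor:3lp} gives
$1/\rho\approx3.84844$ and a leading constant of about $0.70956$, again as
in~\cite{CFL}.

\section{Conclusion}

Counting distance-hereditary graphs requires only one layer of their structure,
namely their twins and pendant vertices. The same proof applies to any class
$\cls C$ of connected graphs that contains $K_2$ and has the closure properties
of Lemma~\ref{lem:bm}(a). It gives
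\[
Z_{\cls C}\circ\Phi=\Omega-p_1^2+Z_{\cls I},
\]
where $\cls I$ consists of the members of $\cls C$ that have at least two
vertices, no twins and no pendant vertex. Distance-hereditary graphs are the
case where $\cls I$ is empty.

Like the dissymmetry theorem, the sieve involves subtraction, and does not by
itself produce a random sampler for unrooted unlabeled graphs. For that purpose
we refer to Iriza~\cite{Iriza}.

\appendix

\section{The Lemma of Bandelt and Mulder}\label{app:bm}

We prove Lemma~\ref{lem:bm} from the definition. The use of distance levels
comes from~\cite{BM,HM}.

\begin{proof}[Proof of (a)]
The statements on induced subgraphs and pendant vertices are immediate. Add a
twin $v'$ of $v$. An induced path on at most three vertices is always shortest.
A longer one has no twins, so it contains at most one of $v$ and $v'$. The map
$v'\mapsto v$ carries it to an induced path of $G$ of the same length. That path
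is shortest and the map does not increase distances, so the original path is
shortest too.
\end{proof}

\begin{proof}[Proof of (b)]
Call a set $M$ of at least two vertices, but not all of them, a \emph{module} if
its vertices have the same neighbours outside $M$. We first show that $G$ has a
pendant vertex or a module.

Fix a vertex $o$, and call the distance from $o$ the \emph{level}.
\begin{quote}
$(*)$ If two vertices $x,y$ of level $i\ge1$ are joined by a path within levels
$\ge i$, they have the same neighbours in level $i-1$.
\end{quote}
Indeed, let $w$ be such a neighbour of $x$. The given path and a shortest path
from $o$ to $w$ induce a connected subgraph. It preserves distances and $w$ is
its only vertex of level $i-1$, so $y$ is adjacent to $w$.

Let $k$ be the last level. If this level contains an edge, the component of that
edge within the level is a module by $(*)$. Otherwise take $v$ of least degree
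in level $k$. If $v$ is not pendant, then $k\ge2$, and we claim that its
neighbourhood $M$ is a module. Suppose that $w\notin M$ is adjacent to $x\in M$
but not to $y\in M$. By $(*)$, $w$ has level $k-1$ or $k$. In the first case put
$w'=w$. In the second, $\deg w\ge\deg v$, so $w$ has a neighbour $w'\notin M$.
Either way $w'$ has level $k-1$, and $(*)$ gives a common neighbour $t$ of $w'$
and $y$ in level $k-2$. The subgraph induced by $\{v,y,t,w',w\}$ is connected.
In it, $v$ and $w$ are at distance at least $3$, whereas $x$ is adjacent to both
in $G$. This contradiction proves the claim.

Now suppose that $G$ has no pendant vertex, and let $M$ be a smallest module. If
$|M|=2$ we have twins, so assume $|M|\ge3$. The induced subgraph $G[M]$ has no
module, since that would be a smaller module of $G$. So it is connected, and by
the above it has a pendant vertex, with neighbour $u$ say. Some vertex of $G$ is
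adjacent to all of $M$, so $G[M]$ has diameter at most $2$. Hence $u$ is
adjacent to all of $M\setminus\{u\}$, which is then a module of $G[M]$, a
contradiction.
\end{proof}

\section{Recovering the Grammars}\label{app:grammar}

In~\cite{CFL} the enumeration is stated through the grammar
\[
\cls K=\Set_{\ge2}(\cls Z+\cls S_C+\cls S_X),\quad
\cls S_C=\Set_{\ge2}(\cls Z+\cls K+\cls S_X),\quad
\cls S_X=\Seq_{\ge2}(\cls Z+\cls K+\cls S_C),
\]
where $\cls Z$ is a single vertex. On at least three vertices, the rooted DH
graphs are counted by $\cls Z\times(\cls K+\cls S_C+\cls S_X)$, and the unrooted
ones by
\begin{multline}\label{eq:unrooted}
\Set_{\ge3}(\cls Z+\cls S_C+\cls S_X)+(\cls Z+\cls K+\cls S_C)\,\cls S_C
+\Set_2(\cls S_C)+\Set_2(\cls S_X)\\
-\cls K\,(\cls S_C+\cls S_X)-\cls S_C^2-\cls S_X^2 .
\end{multline}
We check both statements for cycle index series. Put $K=A-L$ and $S=A^2/(1+A)$.
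By~\eqref{eq:cycle},
\[
p_1+K+S=L,\qquad p_1+2K=\frac A{1+A},\qquad p_1+2K+S=A .
\]
Thus $\Set_{\ge2}(p_1+K+S)=K$ and $\Seq_{\ge2}(p_1+2K)=S$. The grammar
determines its series degree by degree, so $\cls K$, $\cls S_C$, $\cls S_X$ have
series $K$, $K$, $S$. The rooted statement now follows from $\partial\ZDH=1+A$.
Expanding $\Set_{\ge3}(L)=K-\Set_2(p_1+K+S)$ and using $SA=A^2-S$, we find
that~\eqref{eq:unrooted} has series
\[
K-SA-\Set_2(p_1)=L-A^2-p_1-\Set_2(p_1).
\]
This is $\ZDH$ without the graphs on one and two vertices, as required.

The count also shows that the grammar builds each rooted graph exactly once.
Represent a rooted graph by deleting its root and calling the root's neighbours
ports. We use three operations on graphs with ports, as in~\cite{CHC}. The graph
$P\oplus Q$ is the disjoint union; $P\otimes Q$ also joins the ports of $P$ to
those of $Q$; and $P\triangleleft Q$ does the same but keeps only the ports of
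$P$. Let $\cls Z$ build one port, let $\cls S_C$ and $\cls K$ combine their
parts by $\oplus$ and $\otimes$, and let a sequence in $\cls S_X$ build
$P_1\triangleleft(P_2\triangleleft\cdots)$. The graphs so built are closed under
the three operations, because $\oplus$ and $\otimes$ are associative and
commutative, and
$(P\triangleleft Q)\triangleleft Q'=P\triangleleft(Q\oplus Q')$.

Every rooted DH graph $G$ on at least two vertices is built, by induction from
$K_2$. If the root is pendant with neighbour $v$, then $G=v\triangleleft Q$,
where $Q$ is $G$ without its root, rooted at $v$. Otherwise, by
Lemma~\ref{lem:bm}, some vertex $v$ other than the root is a false twin, a true
twin or a pendant neighbour of a vertex $u$. Take an expression $Q$ for $G-v$.
If $u$ is not the root, replace it in $Q$ by $u\oplus v$, $u\otimes v$ or
$u\triangleleft v$, respectively. If $u$ is the root, take $Q\triangleleft v$,
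$Q\otimes v$ or $Q\oplus v$, respectively. On each vertex set the grammar has
exactly as many objects as there are rooted DH graphs, so the construction is a
bijection.

\end{document}
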